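# The Anomalous Dimension of the Heavy-Quark Kinetic Energy

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the mixing of the kinetic energy operator of the Heavy Quark Effective Theory with the identity. Its absence at one loop is the origin of the "invisible renormalon". For any Lorentz-invariant regularisation, we reduce the leading non-vanishing contribution to a static integral over the gluon propagator and one three-gluon form factor. We evaluate the two-loop quadratic divergence with Pauli–Villars and gradient flow cut-offs, and show that it can be tuned to zero. The operator also mixes logarithmically with $m_q^2\,\bar h_vh_v$, where $m_q$ is a light-quark mass, and this mixing occurs in all such schemes. In particular, $\mu_\pi^2$ is scale dependent in the $\overline{\rm MS}$ scheme. We compute the three-loop anomalous dimension and threshold correction. We then obtain the anomalous dimension in closed form to all orders in $\alpha_s$, at leading order in $1/n_f$. In abelian theories the mixing is absent through three loops and appears at four.

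## 1 Introduction

Power divergences in the Heavy Quark Effective Theory (HQET) are closely related to renormalons in the pole mass [1, 2]. By power counting, the kinetic operator $\bar h_v(iD_\perp)^2h_v$ should mix with $\bar h_vh_v$, and on the lattice it does [3]. Martinelli, Neubert and Sachrajda [4] found that the one-loop quadratic divergence vanishes in two continuum cut-off schemes. They also found no renormalon at $u=1$ in the bubble approximation. They asked whether this is an accident of the lowest order or the consequence of a general principle.

Neubert [5] used the virial theorem [6] to show that Lorentz invariance forbids the mixing at one loop. He also found a two-loop quadratic divergence when dispersion integrals are cut off in the energies measured along the heavy-quark velocities. Its coefficient differs between the two cut-offs he considered. For a review of the subsequent status, see ref. [7].

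A scheme-dependent coefficient leaves open whether some better regularisation avoids the mixing. Dimensional regularisation looks like a candidate. It has no power divergences, and reparametrisation invariance excludes a multiplicative renormalisation of the operator [8, 9]. For this reason the matrix element $\mu_\pi^2=-\lambda_1$ is usually treated as scale independent in the $\overline{\rm MS}$ scheme.

In this paper we show that the mixing is present there too. If the light quarks have masses, a quadratic divergence is accompanied by a term $m_q^2\ln\lambda^2$, where $\lambda$ is the cut-off. The coefficient of this term does not depend on the choice of Lorentz-invariant regulator. It vanishes at one and two loops, but not at three. We calculate it to all orders in the large-$n_f$ limit.

The three-loop logarithm is contained in the known mass corrections to the pole mass [10, 11], which provide a check. To our knowledge it has not been identified as an anomalous dimension. The general formula, the threshold correction and the all-order result given below appear to be new.

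Section 2 states and discusses the results. In sect. 3 we derive the general formula. We apply it to mass logarithms in sect. 4 and to power divergences in sect. 5. Section 6 contains our conclusions.

## 2 Power divergences and mass logarithms

Let $K$ be the on-shell matrix element of $-\bar h_v(iD_\perp)^2h_v$ for a quark with zero residual momentum. Operators that vanish by the equation of motion do not contribute to it. Thus $K$ measures the mixing with the identity, and it enters $\mu_\pi^2$ additively.

We consider regulators that preserve gauge and Lorentz invariance and do not refer to the velocity $v$. We use the notation
$$
d=4-2\epsilon,\qquad n=d-1,\qquad \nu=\tfrac12-\epsilon,\qquad \int_p=\int\frac{d^np}{(2\pi)^n}.
$$
Our starting point is the formula
$$
K=\frac{C_FC_A}{2}\int_p\int_{p'}\Big[\,p\cdot p'\;\mathcal X\big(p^2,p'^2;(p-p')^2\big)-\frac n4\,G(p^2)\,G(p'^2)\Big].\tag{1}
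$$
Here $G$ is the Euclidean gluon propagator. The function $\mathcal X$ is one form factor of the connected three-gluon function, defined in (11). At tree level and without a cut-off, $G=g^2/p^2$ and $\mathcal X=g^4/[p^2p'^2(p-p')^2]$.

Equation (1) gives the complete two-loop term, the three-loop terms with a quark loop, and the complete term of order $1/n_f^2$ at fixed $n_f\alpha_s$. Only gluons of zero energy appear in it.

For the simplest Pauli–Villars propagator of ref. [4], and for the gradient flow at flow time $t$, it gives
$$
K_{\rm PV}=\frac{C_FC_A}{4}\,\alpha_s^2\lambda^2\Big[\frac12-\ln\frac43+\chi\,(\ln3-1)\Big],\qquad
K_{\rm flow}=\frac{2\pi-3}{48\pi}\,C_FC_A\,\frac{\alpha_s^2}{t}.\tag{2}
$$
The parameter $\chi$ labels gauge-invariant completions of the same Pauli–Villars propagator. At $\chi\simeq-2.15$ the two-loop divergence vanishes. The sign of $K_{\rm flow}$ is opposite to that found in ref. [5]. A two-loop calculation therefore does not show that the mixing is unavoidable.

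Our main result concerns the logarithmic mixing. In the $\overline{\rm MS}$ scheme,
$$
\frac{d\mu_\pi^2}{d\ln\mu^2}=\gamma\sum_qm_q^2,\qquad
\gamma=C_FC_AT_F\,\frac{\alpha_s^3}{4\pi}\,\big[\Phi(b)+O(1/n_f)\big],\qquad b=\frac{T_Fn_f\alpha_s}{3\pi},\tag{3}
$$
where
$$
\Phi(b)=\frac{\Gamma(4-2b)^3}{216\,\Gamma(1+b)^2\,\Gamma(2-b)^6\,\Gamma(2-2b)}
\left\{\frac{(2-3b)(3-2b)}{2(1-b)(1-2b)}-\frac{1-b}{b}\Big[\psi(1-b)-\psi(1-2b)\Big]\right\}.\tag{4}
$$
The poles of the two terms at $b=\frac12$ cancel. The three-, four- and five-loop coefficients are
$$
\Phi(b)=3-\zeta_2-\Big(\frac{13}2-4\zeta_2+3\zeta_3\Big)b+\Big(1-\frac{13}3\zeta_2+12\zeta_3-7\zeta_4\Big)b^2+\dots\tag{5}
$$
The three-loop term is exact for every $n_f$ and every gauge group.

We also obtain the constant that accompanies the three-loop logarithm. A quark of mass $m$ contributes
$$
K_m=C_FC_AT_F\,\frac{\alpha_s^3}{4\pi}\,m^2\Big[(3-\zeta_2)\ln\frac{\mu^2}{m^2}-3+\frac{\zeta_2}3+\frac53\zeta_3\Big].\tag{6}
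$$
If $m\gg\Lambda_{\rm QCD}$, this is the difference between $\mu_\pi^2$ in the theories with and without that quark, up to terms suppressed by $1/m$. For charm, with $\alpha_s\approx0.25$, the evolution from $m_c$ to $m_b$ changes $\mu_\pi^2$ by about $0.01\ {\rm GeV}^2$.

The logarithm arises from momenta between $m$ and the cut-off, where the regulator has no effect, and there is no mass dependence at lower order. Every cut-off scheme in our class therefore contains the three-loop term (6) with $\ln\mu^2$ replaced by $\ln\lambda^2$, up to the constant.

Nor can the mixing be removed by a finite counterterm that is polynomial in $n_f$. Adding $c_2\alpha_s^2\sum m_q^2$ to $\mu_\pi^2$ changes $\gamma$ by $-c_2(2\beta_0+6C_F)\,\alpha_s^3/4\pi$, where $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$. This cannot cancel a constant for all $n_f$. Counterterms of lower order would introduce mixing at lower order.

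There is an independent check of (6). The pole mass $M_Q$ receives the soft contribution $K_m/2M_Q$. According to eq. (23) of ref. [11], the ratio of the $\overline{\rm MS}$ mass to the pole mass contains, for $SU(3)$ and $\mu=M_Q$, the terms
$$
\Big(\frac{\alpha_s}\pi\Big)^2x^2+\Big(\frac{\alpha_s}\pi\Big)^3\Big(4+\frac{3\pi^2}2-\frac{\pi^4}{12}\Big)x^2\ln x ,
$$
where $x$ is the ratio of the light and heavy pole masses. The term 4 is absorbed when the light mass in the two-loop term is replaced by its $\overline{\rm MS}$ value at the scale $M_Q$. The remainder equals the logarithm in $-K_m/2M_Q^2$, with $C_FC_AT_F=2$.

## 3 Reduction to a static integral

We work in Euclidean space with $v$ along the time axis. We set $D_\mu=\partial_\mu-iA_\mu$ and use the action $F^a_{\mu\nu}F^a_{\mu\nu}/4g^2$. An on-shell static quark is an infinite Wilson line $U$. At the end of a half line,
$$
D_jU(0,-\infty)=i\int_{-\infty}^0ds\;U(0,s)\,F_{j0}(sv)\,U(s,-\infty).
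$$
Applying this to both halves gives
$$
K=-\int_0^\infty ds\,s\,\big\langle F_{j0}(sv)\,F_{j0}(0)\big\rangle_U ,\tag{7}
$$
where the fields are inserted on the line and the average is normalised. A similar representation is familiar from the $1/m_Q$ potential [12].

Turning the outgoing half line to $v'=v+\delta v$ inserts $i\,\delta v_j\int_0^\infty ds\,s\,F_{j0}(sv)$. To first order in $\delta v$, a field strength at the cusp therefore has the average
$$
\big\langle F_{\mu\nu}(0)\big\rangle_{v\to v'}=\frac in\,(v_\mu v'_\nu-v_\nu v'_\mu)\,K .\tag{8}
$$
This is the virial theorem.

The classification of graphs follows ref. [5]. An antisymmetric tensor cannot be built from a single vector, so graphs that touch only one half line vanish. For the same reason,
$$
\big\langle(\partial_\mu A_\nu-\partial_\nu A_\mu)(0)\;x\cdot A(x)\big\rangle=0\tag{9}
$$
for any covariant propagator. At the orders listed below (1), the only correlators that can occur are a propagator, a product of two propagators, and the connected three-point function. Two contributions survive.

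In the first, the commutator term of $F_{\mu\nu}$ is joined to each half line by a propagator. Each propagator, integrated along its half line, gives $\frac12\int_pG$ times the direction of that line. The gauge-dependent part is a total derivative and drops out. With $f^{abc}T^aT^bT^c=\frac i2C_AC_F$, eq. (8) gives $-\frac n8C_FC_A(\int_pG)^2$. This is the second term of (1).

In the second contribution, the linear part of $F_{\mu\nu}$ is joined to both half lines by the three-point function $-if^{abc}\,\Gamma_{\alpha\beta\gamma}(p_1,p_2,p_3)$. We attach leg 1 to the outgoing line, leg 2 to the incoming line and leg 3 to the cusp. Writing $\varepsilon_{1\alpha}\varepsilon_{2\beta}\varepsilon_{3\gamma}$ for $\Gamma_{\alpha\beta\gamma}$, we obtain
$$
\frac{C_FC_A}2\int\frac{d^dp_1\,d^dp_2}{(2\pi)^{2d}}\,W,\qquad
W=\frac{(E_1\cdot E_3)\,(\varepsilon_2\cdot v)}{(\omega_1+i0)^2\,(\omega_2-i0)},\tag{10}
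$$
where $\omega_i=v\cdot p_i$ and $E_i=p_i\,(\varepsilon_i\cdot v)-\omega_i\,\varepsilon_i$.

Longitudinal parts of legs 1 and 3 drop out of $E_i$. A longitudinal leg 2 removes the dependence on the incoming direction, so it too contributes nothing to (8).

Let $\delta^\perp$ project on the $d-2$ directions orthogonal to the momenta. Let $\tau_3$ be the part of $p_1-p_2$ transverse to $p_3$, and define $\tau_1,\tau_2$ cyclically. The most general transverse part is
$$
\Gamma_{\alpha\beta\gamma}=\big[\mathcal X(p_1^2,p_2^2;p_3^2)\,\delta^\perp_{\alpha\beta}\,\tau_{3\gamma}+\text{cyclic}\big]+\mathcal Y\,\tau_{1\alpha}\tau_{2\beta}\tau_{3\gamma}.\tag{11}
$$
By Bose symmetry, $\mathcal X$ is symmetric in its first two arguments.

The integral (10) does not depend on the direction of $v$, and $W$ is homogeneous of degree zero in $v$. We may therefore average over $v$ with a unit Gaussian weight at fixed momenta. The averages needed are
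$$
\Big\langle\frac1{(\omega_1+i0)^2}\Big\rangle=-\frac1{p_1^2},\qquad
\Big\langle\frac{\omega_2}{\omega_1+i0}\Big\rangle=\frac{p_1\cdot p_2}{p_1^2},
$$
the latter also with $1\leftrightarrow2$, and
$$
\Big\langle\frac1{(\omega_1+i0)(\omega_2-i0)}\Big\rangle=\int_0^\infty da\,da'\;e^{-(ap_1-a'p_2)^2/2}=\frac{\theta_3}{\Omega}.
$$
Here $\Omega=|p_1\wedge p_2|$, and $\theta_i$ is the angle of the momentum triangle opposite to $p_i$.

For the $\mathcal Y$ term, $W$ is $v_\parallel^2$ times a function homogeneous of degree $-2$ in the two in-plane components $v_\parallel$. Its Gaussian average vanishes on integration by parts. The terms containing $\tau_1$, $\tau_2$ and $\tau_3$ give $-2(d-2)$ times their form factor, multiplied respectively by
$$
p_2\cdot p_3\,\frac{\theta_3}\Omega+\frac{p_1\cdot p_3}{p_1^2},\qquad
p_1\cdot p_3\,\frac{\theta_3}\Omega+\frac{p_2\cdot p_3}{p_2^2},\qquad
p_1\cdot p_2\,\frac{\theta_3}\Omega+1 .
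$$

We now relabel the momenta so that each term multiplies $\mathcal X(p_1^2,p_2^2;p_3^2)$, and symmetrise in $p_1$ and $p_2$. The rational terms add up to $-\frac12-\frac12+1=0$. The angles add up to $\theta_1+\theta_2+\theta_3=\pi$. Hence
$$
W\ \to\ -\frac{2\pi(d-2)}\Omega\;p_1\cdot p_2\,\mathcal X
=-\big\langle v^2\,(2\pi)^2\,\delta(\omega_1)\,\delta(\omega_2)\big\rangle\;p_1\cdot p_2\,\mathcal X .\tag{12}
$$
Undoing the average sets both energies to zero. With $p=p_1$ and $p'=-p_2$, this is the first term of (1).

From now on we write $k=p'-p$ and $(z_0,z_1,z_2)=(k^2,p^2,p'^2)$.

## 4 Mass logarithms in the HQET matrix element

### 4.1 The quark loop

Write
$$
G(z)^{-1}=z\,\big[g_0^{-2}+\Pi(z)\big],\qquad \mathcal X=G(z_0)\,G(z_1)\,G(z_2)\,\big[g_0^{-2}+X\big].
$$
With $\mathcal N=T_F/(4\pi)^{d/2}$ and $\bar x=1-x$, a quark of mass $m$ contributes
$$
\Pi(z)=8\mathcal N\int_0^\infty dT\,T^{\epsilon-1}e^{-Tm^2}\int_0^1dx\,x\bar x\,e^{-Tx\bar xz}.\tag{13}
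$$

The massive one-loop vertex is known for general kinematics [13]. We need a compact representation of the single form factor $X$. For static momenta and two temporal polarisations, the vertex is
$$
V_j=T_F\int\frac{d^dl}{(2\pi)^d}\,{\rm tr}\big[S(l+p')\,i\gamma_j\,S(l+p)\,\gamma_0\,S(l)\,\gamma_0\big],\qquad S(l)=\frac1{i\gamma\cdot l+m}.
$$
Its normalisation is fixed by the Ward identity $k\cdot V=z_2\Pi(z_2)-z_1\Pi(z_1)$.

Let $e$ be a spatial unit vector orthogonal to $k$, and let $q=e\cdot p=e\cdot p'$. Then $e\cdot V=2qX$. Denote by $D_0,D_1,D_2$ the denominators for the momenta $l$, $l+p'$, $l+p$. The trace in the numerator is
$$
2q\,(D_1+D_2-k^2)+4\,(e\cdot l+q)\,(D_0-4l_0^2-p\cdot p').
$$
The $D_0$ term integrates to zero. With Feynman parameters $x_0+x_1+x_2=1$, we have $e\cdot l+q\to x_0q$ and $l_0^2\to1/2T$. Define
$$
\int_x=\int dx_1\,dx_2,\qquad M=z_0x_1x_2+z_1x_2x_0+z_2x_0x_1 .
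$$
Then $X$ has the same proper-time measure as (13), with integrand
$$
\mathcal N\Big\{\int_0^1dx\,\big(e^{-Tx\bar xz_1}+e^{-Tx\bar xz_2}\big)-\int_x\big(Tk^2+2Tx_0\,p\cdot p'+4x_0\big)\,e^{-TM}\Big\}.
$$

The first integral is the flux of the vector field $(2x_1-1,\,2x_2-1)\,e^{-TM}$ through the boundary of the simplex. The divergence of this field is $(4-4TM+Tk^2+2Tx_0\,p\cdot p')\,e^{-TM}$. Therefore
$$
X=4\mathcal N\int_0^\infty dT\,T^{\epsilon-1}e^{-Tm^2}\int_x\,(1-x_0-TM)\,e^{-TM}.\tag{14}
$$

Since $2p\cdot p'=z_1+z_2-z_0$, in an otherwise symmetric integrand we may replace
$$
p\cdot p'\to\tfrac12z_0,\qquad x_0\,p\cdot p'\to\tfrac12z_0\,(1-2x_0).\tag{15}
$$

### 4.2 Three loops

In dimensional regularisation the $GG$ term of (1) vanishes at this order, because one factor is scaleless. In the other term we insert
$$
\mathcal X=\frac{g_0^6}{z_0z_1z_2}\Big[X-\sum_i\Pi(z_i)\Big].
$$
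At fixed $T$ the momentum integral scales as $T^{-2\nu}$. The factor $TM$ in (14) can thus be replaced by $2\nu$. The $T$ integration gives
$$
K=\tfrac12C_FC_A\,\mathcal N g_0^6\,(4\pi)^{-n}\,\Gamma(3\epsilon-1)\,m^{2-6\epsilon}\,(I_\Pi+I_X).\tag{16}
$$

By (15), the three self-energy insertions reduce to $-z_0\Pi(z_0)/2$ multiplied by a massless one-loop integral. This gives
$$
I_\Pi=-\frac{4\pi}{\nu\sin\pi\nu}\,\frac{\Gamma(1+2\epsilon)^2}{\Gamma(2+4\epsilon)}=-8\pi\,(1-2\epsilon)+O(\epsilon^2).
$$

In the vertex term, (15) cancels the propagator $1/z_0$. Schwinger parameters for the other two propagators give
$$
I_X=4\int_x(x_0-\nu)\int_{x_1\bar x_1}^\infty\! da\int_{x_2\bar x_2}^\infty\! da'\,(aa'-x_1^2x_2^2)^{-1-\nu}
=\frac4\nu\int_x\frac{x_0-\nu}{(x_1x_2)^{2\nu}}\int_0^{x_1x_2/x_0}\frac{\xi^{\nu-1}\,d\xi}{1+\xi}.
$$
We use a Mellin–Barnes representation of the $\xi$ integral and then integrate over the simplex:
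$$
I_X=\frac4\nu\int\frac{dw}{2\pi i}\,\frac{\pi}{w\cos\pi(w+\epsilon)}\,
\frac{\Gamma(w+2\epsilon)^2\,\Gamma(1-w)}{\Gamma(2+w+4\epsilon)}\,\big[1-w-\nu(1+w+4\epsilon)\big],\tag{17}
$$
with $0<{\rm Re}\,w<\nu$. Through order $\epsilon$, the integrand of $I_X/4$ is
$$
\frac{2\pi^2}{\sin2\pi w}\Big[R-\epsilon\Big(\frac4{w^3}-\frac{12}{w^2}+\frac{16}{(1+w)^2}\Big)\Big]+\frac{\epsilon\,\pi^3R}{\cos^2\pi w},
\qquad R=\frac1{w^2}-\frac4w+\frac4{1+w}.
$$
Closing the contour to the right, we find
$$
I_X=8\pi\big[\zeta_2-2+\epsilon\,(16-4\zeta_2-5\zeta_3)\big].
$$

The bare matrix element is therefore
$$
K=C_FC_AT_F\,\frac{\alpha_s^3}{4\pi}\,m^2\Big[(3-\zeta_2)\Big(\frac1{3\epsilon}+\ln\frac{\mu^2}{m^2}\Big)-3+\frac{\zeta_2}3+\frac53\zeta_3\Big].\tag{18}
$$
The pole comes from $T\to0$ and is ultraviolet. The lower orders of $K$ vanish for all $d$: at two loops the mass enters only through a self-energy insertion, to which (9) applies. Coupling and mass renormalisation thus cannot remove the pole, and a counterterm $m^2\,\bar h_vh_v$ is required. This establishes (6) and the first term of (5).

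### 4.3 All orders at large $n_f$

We use the critical-point method [14]. In the $\overline{\rm MS}$ scheme, $\gamma$ does not depend on $\epsilon$. For $\epsilon>0$ the large-$n_f$ theory has an infrared fixed point at $b=\epsilon$, where the mass anomalous dimension is of order $1/n_f$. The coefficient of $\sum m_q^2\ln(\mu^2/m^2)$ in $K$ at that point is $\gamma$ evaluated at $b=\epsilon$. We take $0<\epsilon<\frac12$, which determines the whole series.

At the fixed point, $g_0^{-2}$ is negligible compared with $\Pi$ and $X$. Let $\overline{m^2}=\sum m_q^2/n_f$. For large momenta, (13) and (14) summed over flavours become
$$
\Pi=\mathcal Nn_f\,P\,z^{-\epsilon}\Big(1-\rho\,\frac{\overline{m^2}}z\Big),\qquad
P=\frac{8\,\Gamma(\epsilon)\,\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)},\qquad \rho=\frac{2\epsilon(3-2\epsilon)}{1-\epsilon},
$$
$$
X=4\mathcal Nn_f\int_x\Big[\Gamma(\epsilon)\,(1-\epsilon-x_0)\,M^{-\epsilon}+\overline{m^2}\;\Gamma(1+\epsilon)\,(x_0+\epsilon)\,M^{-1-\epsilon}\Big].
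$$
Regions in which one gluon momentum stays of order $m$ give other powers of $m$. Power-divergent subintegrals are therefore defined by analytic continuation, and the $GG$ term of (1) has no logarithm.

Let $L[f]$ be the coefficient of $\ln(\mu^2/m^2)$ in $\int_p\int_{p'}f$. Using (15), we find
$$
\gamma=\frac{C_FC_A}{\mathcal N^2\,(n_fP)^3}\,(L_1+\rho L_2),\tag{19}
$$
where
$$
L_1=L\Big[\Gamma(1+\epsilon)\int_x\frac{(1+\epsilon-2x_0)\,z_0}{M^{1+\epsilon}\,(z_0z_1z_2)^{1-\epsilon}}\Big],\qquad
L_2=L\Big[\Gamma(\epsilon)\int_x\frac{(2x_0-\epsilon)\,(1+2z_0/z_1)}{M^{\epsilon}\,(z_0z_1z_2)^{1-\epsilon}}\Big].
$$

For $\sum a_i=n$, the massless one-loop formula gives
$$
L\Big[\prod_iz_i^{-a_i}\Big]=\frac1{(4\pi)^n\,\Gamma(n/2)}\prod_i\frac{\Gamma(n/2-a_i)}{\Gamma(a_i)}.
$$
We split $M^{-\kappa}$ into its three terms by a Mellin–Barnes integral and integrate over $x$. The result is a Mellin convolution:
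$$
L\Big[\Gamma(\kappa)\int_xM^{-\kappa}\prod_i\frac{x_i^{j_i}}{z_i^{a_i}}\Big]
=\frac{\mathcal U}{\Gamma(3-2\kappa+\sum j_i)}\int_0^\infty dy\,y^{\kappa-1}f_0f_1f_2,\qquad
\mathcal U=\frac{\pi^{3/2}}{(4\pi)^n\,\Gamma(n/2)},\tag{20}
$$
where the functions $f_i$ have the Mellin transforms
$$
\int_0^\infty dy\,y^{w-1}f_i(y)=\frac{\Gamma(w)\,\Gamma(n/2-a_i-w)\,\Gamma(1-\kappa+j_i+w)}{\sqrt\pi\;\Gamma(a_i+w)}.
$$
In all the cases we need, the ratio of the last two $\Gamma$ functions is rational in $w$. Define
$$
\sigma=\frac1{1+y},\qquad \vartheta=-y\frac d{dy}-\epsilon,\qquad c=\frac{\Gamma(1+\epsilon)\,\Gamma(\nu)}{\sqrt\pi},
$$
$$
B(y)=\int_y^\infty\frac{y'^{\,\epsilon-1}\,dy'}{\sqrt{1+y'}},\qquad C(y)=\int_y^\infty y'^{\,\epsilon-2}\sqrt{1+y'}\;dy'.
$$
The functions $f_i$ are then as follows.

| $\kappa$ | $a_i=1-\epsilon,\ j_i=0$ | $a_i=2-\epsilon,\ j_i=0$ | $a_i=-\epsilon,\ j_i=j=0,1$ |
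|---|---|---|---|
| $1+\epsilon$ | $y^{-\epsilon}B$ | not needed | $\frac12\,\vartheta^{\,j}\sigma^{3/2}$ |
| $\epsilon$ | $\sigma^{1/2}$ | $-2y^{1-\epsilon}C$ | $\frac12\,\vartheta\,(\vartheta+1)^j\sigma^{3/2}$ |

For $L_1$ we obtain
$$
L_1=\frac{\mathcal U}{2\Gamma(2-2\epsilon)}\int_0^\infty dy\,B^2\Big[2\frac d{dy}\big(y^{1-\epsilon}\sigma^{3/2}\big)-(1-\epsilon)(1-2\epsilon)\,y^{-\epsilon}\sigma^{3/2}\Big].
$$
After two integrations by parts, the first term in the integral is $4\int dy\,y^\epsilon\sigma^{3/2}=8c$.

For the second term put $\xi=1/y$. Then $B=\xi^\nu\,{}_2F_1(\frac12,\nu;1+\nu;-\xi)/\nu$, and Euler's transformation gives
$$
\frac{dB^2}{d\xi}=\frac2\nu\,\xi^{2\nu-1}\,{}_2F_1\big(1,\tfrac12+\nu;1+\nu;-\xi\big).
$$
Inserting the Mellin–Barnes representation of this function, with $-2\nu<{\rm Re}\,w<0$, and summing the residues on the right, we find
$$
\begin{aligned}
\int_0^\infty dy\,y^{-\epsilon}\sigma^{3/2}B^2
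&=\frac{4\Gamma(\nu)}{\sqrt\pi\,\Gamma(1-\epsilon)}\int\frac{dw}{2\pi i}\,\frac{\pi^2}{(w+2\nu)\sin\pi w\,\sin\pi(w-\epsilon)}\\
&=\frac{4c}\epsilon\,\big[\psi(1-\epsilon)-\psi(1-2\epsilon)\big].
\end{aligned}\tag{21}
$$

In the part of $L_2$ without $z_0/z_1$, symmetry allows $x_0\to\frac13$. The remaining integral is $\int dy\,y^{\epsilon-1}\sigma^{3/2}=(1-2\epsilon)\,c/\epsilon$. The other part of $L_2$ is
$$
-\frac{2\,\mathcal U}{\Gamma(4-2\epsilon)}\int_0^\infty dy\,C\,\sigma^2\Big[\big(\tfrac32-\epsilon\big)(5-5\epsilon+2\epsilon^2)-\big(15-\tfrac{21}2\epsilon+3\epsilon^2\big)\sigma+\tfrac{15}2\sigma^2\Big].
$$
Integration by parts gives
$$
\int_0^\infty dy\,C\,\big\{\sigma^2,\ \sigma^3,\ \sigma^4\big\}=\frac c\epsilon\,\Big\{1,\ 1-\epsilon,\ 1-\tfrac{14}9\epsilon+\tfrac49\epsilon^2\Big\}.
$$
Adding the two parts,
$$
\begin{aligned}
L_2&=\frac{\mathcal U\,c}{\epsilon\,\Gamma(4-2\epsilon)}\Big[\big(\tfrac23-\epsilon\big)(1-2\epsilon)(3-2\epsilon)-\tfrac\epsilon3\,(8-13\epsilon+6\epsilon^2)\Big]\\
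&=\frac{\mathcal U\,c\,(1-\epsilon)\,(2-9\epsilon+6\epsilon^2)}{\epsilon\,\Gamma(4-2\epsilon)}.
\end{aligned}\tag{22}
$$

Combining these results, we obtain
$$
L_1+\rho L_2=\frac{(4\pi)^{1-n}\,\Gamma(1+\epsilon)}{\Gamma(2-2\epsilon)}
\left\{\frac{(2-3\epsilon)(3-2\epsilon)}{2(1-\epsilon)(1-2\epsilon)}-\frac{1-\epsilon}\epsilon\Big[\psi(1-\epsilon)-\psi(1-2\epsilon)\Big]\right\}.
$$
Substituting this in (19) and setting $\epsilon=b=T_Fn_f\alpha_s/3\pi$ gives (3) and (4). At $b=0$ we recover the coefficient $3-\zeta_2$ obtained by direct calculation in (18).

## 5 Power divergences in the HQET matrix element

We now set $d=4$ and introduce a cut-off. At two loops, only the tree-level $G$ and $\mathcal X$ are needed.

### 5.1 Pauli–Villars regularisation

A gauge-invariant version of the Pauli–Villars scheme uses higher covariant derivatives [15]. We add to the Lagrangian
$$
\frac1{g^2\lambda^2}\Big[\frac{1-\eta}4\,(D_\rho F_{\mu\nu})^2+\frac\eta2\,(D_\mu F_{\mu\nu})^2\Big].
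$$
One-loop subgraphs that remain divergent can be regulated dimensionally, since they drop out by (9). In units $\lambda=1$, the propagator is $G=g^2/[z(1+z)]$ for every $\eta$.

For static fields, the first term contains $\frac12(D_kD_jA_0)^2$, whose form factor is $z_1+z_2-\frac12z_0$. The second term is the square of the Yang–Mills field equation, and its form factor is $z_1+z_2+z_0$. Thus
$$
\mathcal X=g^{-2}\,(1+z_1+z_2+\chi z_0)\prod_iG(z_i),\qquad \chi=\tfrac12(3\eta-1).
$$
After symmetrisation, the numerator $2p\cdot p'\,(1+z_1+z_2+\chi z_0)$ becomes
$$
(2-\chi)\,z_1(1+z_1)-(1-\chi)\,z_1+2\chi\,z_1z_2 .
$$
In three dimensions, $\int_pG=g^2/4\pi$. The two-loop vacuum integral with masses $m_i$ is $-\ln(m_0+m_1+m_2)/16\pi^2$ plus a constant that cancels here. The three structures therefore integrate to $1$, $\ln\frac43$ and $\ln\frac32$, in units of $\alpha_s^2$. Including the $GG$ term of (1) gives $K_{\rm PV}$ in (2).

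### 5.2 Gradient flow

Here both the Wilson line and the kinetic operator are built from the flowed gauge field [16], so that $G=g^2e^{-2tz}/z$. On transverse fields, the quadratic term of the flow equation is the Yang–Mills vertex. Adding one flow vertex on each leg to the ordinary vertex gives
$$
\mathcal X=\frac{g^4}{z_0z_1z_2}\Big[e^{-t(z_0+z_1+z_2)}+\Big(z_0\int_0^tds\,e^{-(t-s)z_0-(t+s)(z_1+z_2)}+\text{cyclic}\Big)\Big]
=g^4\int_{\mathcal R}d^3s\;e^{-\sum s_iz_i},
$$
where $\mathcal R=\{s_i>0,\ s_i+s_j>2t\text{ for }i\ne j\}$.

Set $2t=1$ and replace $p\cdot p'$ by $\frac16\sum z_i$. The momentum integral of the Gaussian is $(4\pi)^{-3}\Delta^{-3/2}$, with $\Delta=s_0s_1+s_1s_2+s_2s_0$. The factor $\sum z_i$ acts on it as $-\sum\partial/\partial s_i$, so only the boundary of $\mathcal R$ contributes.

Each of the three faces $s_i=0$ gives $\big(\int_1^\infty ds\,s^{-3/2}\big)^2=4$. Each of the three faces $s_i+s_j=1$ gives
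$$
8\int_{1/2}^1\frac{ds}{\sqrt{2s-s^2}}=\frac{4\pi}3 .
$$
Since $(\int_pG)^2=4g^4/(4\pi)^3$, we obtain
$$
K=\frac{C_FC_A\,g^4}{(4\pi)^3\,2t}\Big[\frac{12+4\pi}{12}-\frac32\Big],
$$
which is $K_{\rm flow}$ in (2).

### 5.3 Abelian theories

For a heavy particle of charge $Q$, the left-hand side of (8) is a sum of connected photon correlators. The two-point term vanishes by (9), with the full propagator. The three-point term vanishes by Furry's theorem. The first remaining term is light-by-light scattering.

It follows that $K=0$ through three loops, through order $1/n_f^2$, and to all orders in the term proportional to $Q^2$. Equation (9) holds at each photon virtuality separately, so these contributions have no renormalon at $u=1$ either.

The cancellation does end at four loops. There the $Q^4$ term is a quartic form in the regulated propagator $G$, and it suffices to show that this form is not identically zero. We evaluate it for $G\propto e^{-z/2}$ and a loop fermion of mass $m\gg1$, so that the Euler–Heisenberg vertex applies.

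The static field is $\bar{\mathbf E}\propto\mathbf r\,e^{-r^2/2}$. An insertion of $F_{j0}$ with frequency $\omega$ produces radial electric, tangential electric and magnetic fields. Summed over $j$, and apart from a common factor $e^{-r^2-\omega^2}$, their squares are
$$
E_r^2=(r^2-1-\omega^2)^2,\qquad E_t^2=2(1+\omega^2)^2,\qquad \mathbf B^2=2\omega^2r^2 .
$$
The $(F\tilde F)^2$ vertex does not contribute, because $\mathbf B\cdot\mathbf r=0$. The $(F^2)^2$ vertex gives $\bar{\mathbf E}^2\,(3E_r^2+E_t^2+\mathbf B^2)$.

The $s$ integration in (7) becomes the finite part of $\int d\omega/\omega^2$. With the weight $e^{-\omega^2}$, it maps $1,\omega^2,\omega^4$ to $-2,1,\frac12$, in units of $\sqrt\pi$. The radial weight $r^4e^{-2r^2}$ gives $\langle r^2\rangle=\frac54$ and $\langle r^4\rangle=\frac{35}{16}$. Up to a non-zero factor, the result is
$$
-2\cdot\frac{65}{16}+5+\frac52=-\frac58\neq0 .
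$$
Now add $\xi e^{-z/2}$ to any regulated propagator. The $Q^4$ term becomes a quartic polynomial in $\xi$ with a non-zero leading coefficient, so it is non-zero for all but at most four values of $\xi$.

## 6 Conclusions

No symmetry protects the kinetic operator of the HQET from mixing with the identity. Lorentz invariance removes every contribution that involves only the gluon propagator, and it reduces the next contribution to the static integral (1). The resulting two-loop quadratic divergence can have either sign or vanish, depending on the regulator.

The logarithmic mixing with $m_q^2\,\bar h_vh_v$ is common to all Lorentz-invariant schemes. It begins at three loops and makes $\mu_\pi^2$ run in the $\overline{\rm MS}$ scheme. Its anomalous dimension is given to all orders at large $n_f$ by (4), and the three-loop threshold correction by (6). In abelian theories the one-loop cancellation of ref. [4] extends through three loops and fails at four.

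Beyond three loops we have obtained only the highest power of $n_f$. The four-loop term in (5) could be tested against the recent two-mass calculation of the pole mass [17]; we have not made this comparison. Our results concern the operator mixing, and we have not computed the residue of the Borel singularity at $u=1$ in the non-abelian theory.
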